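\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Oo}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}

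\begin{document}

\title{Fields of definition of CM K3 surfaces and of their line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X/\C$ be a K3 surface with complex multiplication by an arbitrary order in a CM field $E$. We show that $X$ has a model, with trivial Galois action on its N\'eron--Severi group, over an explicit Abelian extension $K_X/E$. This field is minimal, and we classify the models. This removes both hypotheses from a theorem of Valloni. We then prove that every line bundle of $X$ is defined over $K_X$, unless the exponent of the discriminant group is $p^k$ or $\ell p^k$ for some primes $\ell,p$. The exception cannot be dropped: we construct surfaces of exponent $2p^k$ whose unique such model has no rational point and carries a divisor class that is not represented by a line bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

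Let $X$ be a projective complex K3 surface with transcendental lattice $T(X)$. The algebra $E=\End_{\mathrm{Hdg}}(T(X)_\Q)$ is a number field, embedded in $\C$ by its action on holomorphic $2$-forms. The surface has \emph{complex multiplication} (CM) when $T(X)_\Q$ is a line over $E$, and then $E$ is a CM field. Such a surface descends to a number field \cite{PS}, and even to an Abelian extension of $E$ \cite{Riz}.

We look for the smallest field over which $X$ can be defined together with its divisors. The question has two readings. We call a model $Y/L$ of $X$ \emph{split} if $G_L$ acts trivially on $\NS(\overline Y)$, and \emph{strongly split} if $\Pic(Y)\to\Pic(\overline Y)$ is surjective. A split model with a rational point is strongly split, but in general there is an obstruction in $\Br(L)$.

\subsection{Earlier work}
For Picard rank $20$ the answer involves ring class fields and is due to Sch\"utt \cite{Sch} and Hulek--Sch\"utt \cite{HS}. In arbitrary rank, Valloni \cite{Val} makes two assumptions: that $\End_{\mathrm{Hdg}}(T(X))$ is the maximal order, and that $X$ has \emph{big discriminant}, which means that the cyclic group
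\[
\mu_X=\ker\big(\Aut(X)\to \mathrm O(\NS(X))\big)
\]
is trivial. He constructs a split model $X^{\mathrm{can}}$ over an explicit class field of $E$, and shows that every split model over an extension of $E$ is a base change of it. He also studies whether $X^{\mathrm{can}}$ is strongly split, and gives sufficient conditions in terms of local points and special curves.

Taelman \cite{Tae} identifies the models of any CM K3 surface over an extension of $E$ with the solutions of a lifting problem for Galois representations. This covers arbitrary orders when $\mu_X=1$. Otherwise it leaves an obstruction in $\mathrm H^2(G_L,\mu_X)$.

\subsection{Our results}
Let $U_E$ be the $\Q$-torus of elements $g$ of $E^\times$ with $g\bar g=1$. Put $D_X=T(X)^\vee/T(X)$ and
\[
\cK_X=\{g\in U_E(\A_f)\colon g\widehat T(X)=\widehat T(X)\text{ and $g$ acts trivially on }D_X\}.
\]
Let $K_X$ be the finite Abelian extension of $E$ with norm group
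\[
\{s\in\A_{E,f}^\times\colon s/\bar s\in U_E(\Q)\,\cK_X\}.
\]
For the maximal order this is Valloni's field. Our first result needs no hypothesis on the order or on the discriminant.

\begin{thm}\label{descent}
Let $X/\C$ be a CM K3 surface and let $m=|\mu_X|$.
\begin{enumerate}
\item There is a number field $k_X$ such that $X$ has a split model over a number field $L$ if and only if $k_X\subset L$.
\item One has $E\cdot k_X=K_X$. In particular $X$ has a split model over $K_X$.
\item If $K_X\subset L$, the isomorphism classes of split models over $L$ are in bijection with $L^\times/L^{\times m}$. If $m=1$, the split model is unique over every $L\supset k_X$.
\end{enumerate}
\end{thm}

One would like to replace ``split'' by ``strongly split'' over $K_X$. Our main theorem does this for most discriminants. Call a positive integer \emph{exceptional} if it equals $p^k$ or $\ell p^k$ for some primes $\ell,p$ and some $k\ge0$.

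\begin{thm}\label{picard}
Let $X/\C$ be a CM K3 surface and let $Y$ be a split model over a number field $L\supset K_X$.
\begin{enumerate}
\item Suppose that the exponent of $D_X$ is not exceptional; for instance, suppose that three different primes divide the discriminant of $\NS(X)$. Then $\mu_X=1$, each $\mathrm H^2(\overline Y,\Z_\ell(1))$ is unramified away from $\ell$, and $Y$ is strongly split.
\item If $[E:\Q]\le8$, then $Y$ is strongly split.
\item In every case, $\Pic(\overline Y)/\Pic(Y)$ is killed by the number of roots of unity in $E$.
\end{enumerate}
\end{thm}

Thus in cases (1) and (2), $K_X$ is the smallest extension of $E$ over which $X$ and all its line bundles can be defined. The unrestricted statement is false, even under Valloni's assumptions.

\begin{thm}\label{counter}
There are a CM field $E$ of degree $12$ and infinitely many primes $p$ with the following property. For every $k\geq1$ there is a K3 surface $X$ with CM by $\Oo_E$, with $\mu_X=1$ and with $D_X$ of exponent $2p^k$, which has no strongly split model over $K_X$. Its canonical model has no point over some completion of $K_X$ above $p$.
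\end{thm}

We do not classify the surfaces with exceptional exponent and $[E:\Q]\ge10$ that have a strongly split model over $K_X$.

The main step towards Theorem \ref{picard} is a local statement which does not involve complex multiplication.

\begin{thm}\label{local}
Let $p$ be any prime, $k$ a finite extension of $\Q_p$, and $Y/k$ a K3 surface. Suppose that $\mathrm H^2(\overline Y,\Z_\ell(1))$ has trivial determinant for all $\ell$ and is unramified for all $\ell\ne p$. Then $\Pic(Y)=\Pic(\overline Y)^{G_k}$.
\end{thm}

The good reduction criterion of \cite{LM} assumes a form of potential semistable reduction, and we do not use it. Instead we extend the obstruction class over an integral model of a Shimura variety, using purity for the Brauer group \cite{Ces,CS} and an irreducibility theorem of Madapusi \cite{Mad}.

\subsection{Notation and conventions}
Number fields are subfields of $\C$. We write $G_L$ for the absolute Galois group of $L$, $\overline Y$ for the base change of $Y$ to an algebraic closure, and $\mu(E)$ for the roots of unity in $E$. For a lattice $T$ we put $\widehat T=T\otimes\widehat\Z$. The hyperbolic plane is $U$. A polarization of a family of K3 surfaces is an ample section of the relative Picard functor; it need not come from a line bundle.

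\section{Preliminaries}

\subsection{Lattices}
Let $X$ be a CM K3 surface and $T=T(X)$. By \cite{Nik1}, $D_X\cong\NS(X)^\vee/\NS(X)$. Moreover, an isometry of $\widehat T$ extends to $\mathrm H^2(X,\widehat\Z(1))$ by the identity of $\NS(X)$ exactly when it acts trivially on $D_X$. The Torelli theorem therefore gives
\[
\mu_X=U_E(\Q)\cap\cK_X\subset\mu(E).
\]
In particular $\mu_X$ acts faithfully on $\mathrm H^0(X,\Omega^2)$. If $T$ is an $\Oo_E$-module, then $T=\mathfrak D\,T^\vee$ for an ideal $\mathfrak D$, called the discriminant ideal in \cite{Val}. In that case $D_X\cong\Oo_E/\mathfrak D$ and
\begin{equation}\label{principal}
\cK_X=\{g\in\widehat\Oo_E^\times\colon g\bar g=1,\ g\equiv1\bmod\mathfrak D\}.
\end{equation}

\subsection{The main theorem of complex multiplication}
We normalize the Artin map $\art\colon\A_{E,f}^\times\to G_E^{\mathrm{ab}}$ as in \cite{Val}, and regard $X$ as a surface over $\overline\Q$.

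\begin{thm}[Rizov \cite{Riz}]\label{CM}
Let $\tau\in G_E$ and $s\in\A_{E,f}^\times$ satisfy $\art(s)=\tau|_{E^{\mathrm{ab}}}$. There is a Hodge isometry $\eta\colon T(X)_\Q\to T(X^\tau)_\Q$ such that the natural map $\tau_*\colon T(X)\otimes\A_f\to T(X^\tau)\otimes\A_f$ equals $\eta\circ(s/\bar s)$.
\end{thm}

Hence, if $Y$ is a split model over $L\supset E$, the action $\rho_Y$ of $G_L$ on $\widehat T$ satisfies
\begin{equation}\label{rho}
\rho_Y(\tau)\in\cK_X\cap U_E(\Q)\cdot s/\bar s.
\end{equation}
The right-hand side is a single element when $\mu_X=1$.

\subsection{The obstruction class}
For a family of K3 surfaces $Y\to S$, the Leray spectral sequence gives an exact sequence
\[
\Pic(Y)\to\Pic_{Y/S}(S)\xrightarrow{\ \delta\ }\mathrm H^2(S,\mathbb G_m),
\]
compatible with base change. Let $h$ be a big and nef class with $h^2=2d$. Its complete linear system is a Severi--Brauer scheme of relative dimension $d+1$, with class $\pm\delta(h)$. Thus
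\begin{equation}\label{RR}
(d+2)\,\delta(h)=0.
\end{equation}
The order of $\delta(h)$ for the generic polarized K3 surface is computed in \cite{Ma}.

\section{Descending K3 surfaces}

We rigidify $X$ by a $2$-form and apply Hilbert's Theorem 90. Arguments of this kind are classical for CM Abelian varieties; compare \cite[\S21]{Shi}. The use of the Torelli theorem in part (2) follows \cite{Val}.

\begin{proof}[Proof of Theorem \ref{descent}]
Let $\widetilde G$ be the group of automorphisms of the scheme $X_{\overline\Q}$, not necessarily $\overline\Q$-linear, that act trivially on its Picard group. Its action on constants gives an exact sequence
\[
1\to\mu_X\to\widetilde G\to G\to1
\]
with $G\subset G_\Q$. Any model of $X$ becomes split over a large enough number field, and so defines a section $a$ over an open subgroup of $G_\Q$. Hence $G$ is open. Let $k_X$ be its fixed field.

By Galois descent for projective varieties, split models over $L$ correspond to homomorphic sections $G_L\to\widetilde G$ that agree with $a$ on an open subgroup. Two models are isomorphic exactly when their sections are conjugate under $\Aut(X)$.

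(1) The inclusion $k_X\subset L$ is clearly necessary. For the converse put $\Omega=\mathrm H^0(X_{\overline\Q},\Omega^2)$. The semilinear action of $\widetilde G$ on $\Omega^{\otimes m}$ factors through $G$ and has open stabilizers. By Hilbert's Theorem 90 it fixes a non-zero vector, which we write as $\omega^{\otimes m}$.

Let $L\supset k_X$, and let $c\in\overline\Q^\times$ satisfy $c^m\in L$. Any lift of $\tau\in G_L$ multiplies $c\omega$ by an $m$-th root of unity. Since $\mu_X$ has order $m$ and acts faithfully on $\Omega$, exactly one lift $a_c(\tau)$ fixes $c\omega$. By uniqueness, $a_c$ is a homomorphism and agrees with $a$ on an open subgroup. It therefore defines a split model over $L$.

(2) Applying \eqref{rho} to a split model over $Ek_X$ gives $K_X\subset Ek_X$. Conversely, let $\tau\in G_{K_X}$. By Theorem \ref{CM} we can write $\tau_*=\eta\circ g$, with $\eta$ a rational Hodge isometry and $g\in\cK_X$. Extend $g$ by the identity of $\NS(X)$. The isometry
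\[
\tau_*\circ g^{-1}\colon\mathrm H^2(X,\widehat\Z(1))\to\mathrm H^2(X^\tau,\widehat\Z(1))
\]
is rational on $T(X)$ and on $\NS(X)$, so it comes from an integral Hodge isometry. It preserves ample classes. The Torelli theorem gives an isomorphism $X\to X^\tau$ inducing $\tau_*$ on $\NS(X)$. Hence $\tau\in G$, and $k_X\subset K_X$.

(3) If $m=1$ there is at most one section over any $L$. Now let $m$ be arbitrary and $L\supset K_X$. Every split model over $L$ has a non-zero $2$-form $c\omega$ defined over $L$. Then $c^m\in L$, and the section of the model is $a_c$. We have $a_c=a_{c'}$ if and only if $c/c'\in L$. An automorphism of $X$ multiplies $\omega$ by some $\zeta\in\mu(E)\subset L$, so it conjugates $a_c$ to $a_{\zeta c}=a_c$. Finally, $L$ contains the $m$-th roots of unity. Thus $a_c\mapsto c^m$ is the required bijection.
\end{proof}

\section{K3 surfaces with unramified cohomology}

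In this section we prove Theorem \ref{local}. Fix a prime $p$ and an integer $d\ge1$, and put $r=\lfloor v_p(d)/2\rfloor$ and $W=W(\overline\F_p)$.

\subsection{Special divisors}
Let $P$ be the orthogonal complement of a primitive vector of square $2d$ in the K3 lattice, with the sign of the form reversed. By \cite[\S2.1]{IIK} we can write $P=x^\perp$, where $x$ is a primitive vector in an even lattice $\widetilde P$ of signature $(20,2)$ that is self-dual at $p$. Comparing discriminants gives $v_p(x^2/2)=v_p(d)$.

Let $\cS/\Z_{(p)}$ be the integral canonical model of the Shimura stack of $\SO(\widetilde P)$ whose level $\Gamma$ is the discriminant kernel. It is smooth of relative dimension $20$. Its \'etale cover by the $\mathrm{GSpin}$ model carries the Kuga--Satake Abelian scheme and is finite over a Siegel moduli stack. The sheaf of special endomorphisms descends to $\cS$. We refer to \cite{MP16,KMP} and \cite[\S4]{IIK} for these constructions.

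For $0\le j\le r$, let $\cZ_j\to\cS$ be the finite unramified stack of special endomorphisms $z$ whose prime-to-$p$ realization lies in the $\Gamma$-orbit of $p^{-j}x$. Let $\cZ_j^\circ$ be its \emph{primitive locus}, the open substack where $z$ is not divisible by $p$. The maps $z\mapsto p^jz$ stratify $\cZ_0$ by the $\cZ_j^\circ$.

The group $\SO(\widetilde P\otimes\Z_p)$ is transitive on primitive vectors of a given square. So the uniformization in \cite[\S2.3]{HM} shows that $\cZ^\circ_{j,\Q}$ is a single Shimura stack for $\SO(P_\Q)$. Its level is the discriminant kernel of a lattice that contains $U$ at every prime, and hence it is geometrically connected. For $j=0$ this lattice is $P$.

We use the following results, all valid for every $p$.

\begin{enumerate}
\item[(S1)] (\cite[\S5]{MP16}, \cite[\S\S4.3, 4.5]{AGHM}.) Let $z\ne0$ be a special endomorphism at a point of $\cS(\overline\F_p)$. In the complete local ring $W[[t_1,\dots,t_{20}]]$, the locus to which $z$ deforms is given by one equation, not divisible by $p$. Let $F^1\subset F^0=(F^1)^\perp$ be the Hodge filtration on the de Rham realization of $\widetilde P$. The Kodaira--Spencer map identifies the tangent space of $\cS_{\overline\F_p}$ with $\Hom(F^1,F^0/F^1)$, and $z$ deforms along exactly those maps whose image is orthogonal to $z_{\mathrm{dR}}\in F^0$.

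\item[(S2)] (Madapusi \cite{Mad}; see also \cite[\S3]{HM}.) The special fibre of the primitive locus is geometrically normal and generically ordinary, and its geometric connected components correspond bijectively to those of the generic fibre. Thus each $\cZ^\circ_{j,\F_p}$ is irreducible, of dimension $19$.

\item[(S3)] (\cite{MP15}, \cite[\S5]{IIK}, \cite{Tae}.) Consider K3 surfaces that are oriented, meaning that the determinant of $\mathrm H^2$ is trivialized. Over $\Q$, the period map from primitively quasi-polarized surfaces of degree $2d$ to $\cZ^\circ_{0,\Q}$ is \'etale and surjective, and identifies primitive cohomology with the local system attached to $P$. It is an isomorphism over a dense open substack $M$, whose preimage is the polarized locus. Over $\Z_{(p)}$, the smooth locus of the moduli stack of primitively polarized surfaces has non-empty special fibre, and the period map extends to an \'etale map from this locus to $\cZ_0^\circ$.
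\end{enumerate}

Let $\cD$ be the schematic closure of $\cZ^\circ_{0,\Q}$ in $\cZ_0$. Fix a finite \'etale Galois cover $\cD'\to\cD$, with group $H$, given by a sufficiently small prime-to-$p$ level structure. Then $\cD'$ is a quasi-projective scheme. Let $M'\subset\cD'_\Q$ be the preimage of $M$.

\begin{lemma}\label{extension}
Let $\Oo$ be a discrete valuation ring of mixed characteristic $(0,p)$. A point of $\cD'(\Frac\Oo)$ extends to $\Oo$ if the $\ell$-adic local system attached to $P$ is unramified there for some $\ell\ne p$.
\end{lemma}

\begin{proof}
After a finite extension the point lifts to the $\mathrm{GSpin}$ cover. Inertia then acts on the Tate module of the Kuga--Satake variety through the kernel of $\mathrm{GSpin}\to\SO$, that is, by scalars. These preserve a polarization, so they are $\pm1$. The Abelian variety therefore has potentially good reduction. By finiteness over the Siegel stack, the point extends to $\cD'$ after a finite extension. Since $\cD'$ is a scheme, it already extends over $\Oo$.
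\end{proof}

\subsection{The singularities of $\cD$}
Locally $\cD$ is a difference divisor. The regularity of such divisors on Rapoport--Zink spaces is due to Terstiege \cite{Ter} and Zhu \cite{Zhu}. We prove the weaker statement that we need, including the case $p=2$.

In the next lemma, $R=W[[t_1,\dots,t_{20}]]$ is either a complete local ring of $\cS$ or the deformation ring of a K3 surface over $\overline\F_p$. Accordingly, $z$ is a non-zero special endomorphism or a non-trivial line bundle. The locus to which $p^iz$ deforms has a single equation $f_i$, not divisible by $p$, by (S1) or by \cite{Del}. Put $g_0=f_0$ and $g_i=f_i/f_{i-1}\in R$ for $i\geq 1$.

\begin{lemma}\label{difference}
For $i\ge1$ one has $(g_i,f_{i-1})=(p,f_{i-1})$. Consequently:
\begin{enumerate}
\item $V(g_i)$ is the schematic closure of the part of $V(f_i)[1/p]$ outside $V(f_{i-1})$;
\item if $f_0=t_1$, then $V(g_i)$ is regular and contains $V(p,t_1)$.
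\end{enumerate}
\end{lemma}

\begin{proof}
Put $f=f_{i-1}$. The obstruction to lifting $p^{i-1}z$ from $R/(f)$ to $R/(f^2)$ lies in $N\otimes(f)/(f^2)$, for a finite free $R/(f)$-module $N$. It commutes with base change, so its coordinates generate the ideal of the locus where a lift exists. This ideal is $(f)/(f^2)$. The obstruction is additive, so the corresponding ideal for $p^iz$ is $p\cdot(f)/(f^2)$. Thus $(fg_i,f^2)=(pf,f^2)$, and we cancel $f$.

It follows that $V(g_i)$ and $V(f)$ are disjoint after inverting $p$. As $p\nmid g_i$, this gives (1). If $f_0=t_1$, then $t_1\mid f$ and $(g_i,t_1)=(p,t_1)$. So $g_i$ is not in the square of the maximal ideal, which gives (2).
\end{proof}

\begin{prop}\label{singularities}
The scheme $\cD'$ is a local complete intersection of dimension $20$, regular away from finitely many closed points. The group $H$ has at most $r+1$ orbits on the generic points of $\cD'_{\F_p}$.
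\end{prop}

\begin{proof}
At a point of $\cD(\overline\F_p)$, write the tautological special endomorphism as $p^jz$ with $z$ not divisible by $p$. By Lemma \ref{difference}, the complete local ring of $\cD$ is $R/(g_j)$, and it is regular if $V(f_0)$ is formally smooth over $W$.

We have $z_{\mathrm{dR}}\ne0$, because an endomorphism that kills the Dieudonn\'e module modulo $p$ is divisible by $p$. By (S1), $V(f_0)$ is formally smooth unless $z_{\mathrm{dR}}$ spans $F^1$. On the closed substack of $\cZ^\circ_{j,\F_p}$ where this happens, $F^1$ is horizontal. The Kodaira--Spencer isomorphism shows that this substack has zero tangent spaces, so it has finitely many points. The generic fibre of $\cD'$ is smooth, and the first assertion follows.

Finally, $\cD_{\F_p}$ has pure dimension $19$ and lies in the union of the $r+1$ strata $\cZ^\circ_{j,\F_p}$. By (S2), each stratum contains at most one of its generic points.
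\end{proof}

\subsection{Good reduction in codimension one}

\begin{prop}\label{generic}
Let $\eta$ be a generic point of $\cD'_{\F_p}$. The universal polarized K3 surface over $\Frac\Oo_{\cD',\eta}$ extends to a polarized K3 surface over $\Oo_{\cD',\eta}$.
\end{prop}

\begin{proof}
Call $\eta$ \emph{good} if the extension exists. It is then unique by \cite{MM}. Its polarization may be imprimitive on the geometric special fibre. Say that $\eta$ has \emph{type} $j$ if the exact power of $p$ dividing it there is $p^j$. Goodness and type are $H$-invariant. By Proposition \ref{singularities}, it suffices to find a good point of each type $0\le j\le r$.

Consider the stack over $\Z_{(p)}$ of K3 surfaces with a polarization of degree $2d$, not necessarily primitive. It is a separated Deligne--Mumford stack of finite type (see \cite[Chapter 5]{Huy}). Let $\cN$ be the closure of the primitive part of its generic fibre, and let $\cN'$ be the normalization of $\cN$ in $M'$. The level structure extends over $\cN'$, and automorphisms of a K3 surface act faithfully on $\ell$-adic cohomology \cite{Keu}. Hence $\cN'$ is a normal algebraic space of dimension $20$.

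By (S3) in degree $2d/p^{2j}$, there is a primitively polarized surface $(X_0,h_0)$ of that degree over $\overline\F_p$ whose deformation space is formally smooth. Apply Lemma \ref{difference} to $z=h_0$. The class $p^jh_0$ is primitive on the generic fibre of $V(g_j)$: otherwise $p^{j-1}h_0$ would extend over a finite cover of $V(g_j)$, and $g_j$ would divide $f_{j-1}$. So $V(g_j)$ maps to $\cN$. It also contains $V(p,t_1)$, the full deformation space of $(X_0,h_0)$ in characteristic $p$. Therefore $\cN'$ has a point $\xi$ of codimension one at which the polarization is $p^j$ times a primitive one.

The ring $\Oo_{\cN',\xi}$ is a discrete valuation ring whose fraction field is the function field of a component of $M'$. By Lemma \ref{extension}, the inclusion $M'\subset\cD'$ extends to a morphism $\varphi\colon V\to\cD'$ on a neighbourhood $V$ of $\xi$. Since $V$ is normal, primitive $\ell$-adic cohomology on $V$ is the pullback of the local system on $\cD'$. Let $C$ be the closure of $\xi$ in $V$. We claim that $\varphi|_C$ is generically finite.

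Shrink $C$ and divide the polarization by $p^j$. By (S2) and (S3) in degree $2d/p^{2j}$, we may assume that the period map of this primitive polarization is quasi-finite on $C$, and that its Kuga--Satake varieties are ordinary. If the claim fails, $\varphi$ contracts a curve $B\subset C_{\overline\F_p}$. The $\ell$-adic cohomology of the K3 family is then constant on $B$. Hence, on a finite cover of $B$, the Kuga--Satake family of the primitive polarization has trivial $\ell$-adic monodromy. By \cite[Theorem 2.1]{Oor} its generic fibre is isogenous to a constant Abelian variety. Finite subgroup schemes of an ordinary Abelian variety have no moduli, so the family is isotrivial. This contradicts quasi-finiteness and proves the claim.

Thus $\eta=\varphi(\xi)$ is a generic point of $\cD'_{\F_p}$. The discrete valuation ring $\Oo_{\cD',\eta}$ is dominated by $\Oo_{\cN',\xi}$ and has the same fraction field. The two rings are equal, so $\eta$ is good of type $j$.
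\end{proof}

\subsection{Purity}
We use two theorems. On a regular integral Noetherian scheme, a Brauer class of the function field extends if it extends over every local ring of codimension one \cite{Ces}. For a complete intersection local ring of dimension at least $4$, restriction to the punctured spectrum is an isomorphism on Brauer groups \cite{CS}.

\begin{proof}[Proof of Theorem \ref{local}]
The group $\Pic(\overline Y)^{G_k}$ is generated by primitive ample classes. Let $h$ be one of them, with $h^2=2d$. We must show that $\delta(h)=0$. Since the determinant is trivial, $(Y,h)$ can be oriented and defines a point $y\in M(k)$.

We first extend the universal class $\delta$ from $M$ to $\cD_\Q$. Let $Q\to\cD_\Q$ be the \'etale cover by quasi-polarized surfaces from (S3), with universal family $\pi$. On $Q$ the class is represented, up to sign, by the Azumaya algebra $\mathcal End(\pi_*\mathcal L)$, where $\mathcal L$ is a local representative of the quasi-polarization. The two families over $Q\times_{\cD_\Q}Q$ are isomorphic over a dense open substack. Their fibres are irreducible and not ruled, so by \cite{MM} this isomorphism extends in codimension one on the total spaces. It therefore identifies the two Azumaya algebras. The cocycle condition holds by density, and the algebra descends to $\cD_\Q$.

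Next, the $H$-torsor $y^*\cD'$ is unramified by hypothesis. It thus comes from a torsor over $\Oo_{k_0}$, where $k_0$ is the maximal unramified subextension of $k/\Q_p$. Let $\cD''$ be the twist of $\cD'\otimes\Oo_{k_0}$ by this torsor. Then $y$ lifts to $\cD''(k)$. By Lemma \ref{extension}, applied over an unramified extension, the lift extends to $\cD''(\Oo_k)$. We obtain a local homomorphism $A\to\Oo_k$, where $A$ is the local ring of $\cD''$ at a closed point of the special fibre.

By Proposition \ref{singularities}, $A$ is a complete intersection of dimension $20$ with regular punctured spectrum. The class $\delta$ is defined on $A[1/p]$. At a height one prime containing $p$, the polarized family extends after an \'etale extension, by Proposition \ref{generic}. The extension is unique, so it descends, and $\delta$ extends over that prime too. By the two purity theorems, the generic value of $\delta$ comes from a class in $\Br(A)$. This class agrees with $\delta$ on $A[1/p]$, because $A[1/p]$ is a regular domain. Hence $\delta(h)$ lies in the image of $\Br(\Oo_k)=0$.
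\end{proof}

\section{Some properties of the split models}

Let $X$ be a CM K3 surface and $Y$ a split model over a number field $L\supset K_X$.

\subsection{The Galois representation}

\begin{lemma}\label{exceptional}
Let $p$ be a prime and let $u\in\mu(E)$, $u\neq1$. Suppose that, for every $\ell\ne p$, the element $u$ preserves $T(X)\otimes\Z_\ell$ and acts trivially on $D_X\otimes\Z_\ell$. Then the exponent of $D_X$ is exceptional.
\end{lemma}

\begin{proof}
Let $\Phi$ be the minimal polynomial of $u$. The prime-to-$p$ part of $D_X$ is killed by $\Phi(1)$, which is $1$ or a prime.
\end{proof}

\begin{prop}\label{inertia}
Let $v$ be a place of $L$ above $p$. The inertia group at $v$ acts on all the lattices $T(X)\otimes\Z_\ell$, $\ell\ne p$, through a single character with values in $\mu(E)$. This character is trivial unless the exponent of $D_X$ is exceptional.
\end{prop}

\begin{proof}
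Let $\fp$ be the prime of $E$ below $v$. For $\tau$ in the inertia group we may take $s\in\Oo_{E,\fp}^\times$ in \eqref{rho}. Then $\rho_Y(\tau)=u\,s/\bar s$ with $u\in U_E(\Q)$, and the component at every $\ell\ne p$ is $u$. Both $s/\bar s$ and the compact group $\cK_X$ lie in $\widehat\Oo_E^\times$. So $u$ is a unit with $u\bar u=1$, hence a root of unity. Now apply Lemma \ref{exceptional}.
\end{proof}

\subsection{The Picard group}

\begin{proof}[Proof of Theorem \ref{picard}]
By \eqref{rho}, the Galois action on $\mathrm H^2(\overline Y,\widehat\Z(1))$ has trivial determinant. Let $v$ be a finite place of $L$, and let $e_v$ be the order of the character in Proposition \ref{inertia}. There is a totally ramified extension of $L_v$ of degree $e_v$ that kills this character. Over it Theorem \ref{local} applies. By corestriction, $e_v\,\delta(h)$ vanishes in $\Br(L_v)$ for every $h\in\NS(X)$. The field $L$ is totally imaginary, so $\Br(L)$ injects into the sum of the $\Br(L_v)$ over the finite places. As $e_v$ divides $|\mu(E)|$, this proves (3).

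If the exponent is not exceptional, every $e_v$ equals $1$, so $\delta=0$. Lemma \ref{exceptional} also gives $\mu_X=1$. This proves (1).

For (2), suppose that $\delta\ne0$. Its image is finite, so there are a prime $\ell$ and a surjection $\lambda\colon\NS(X)\to\F_\ell$ that factors through $\delta$. Put $q(h)=h^2/2$. Every class modulo $\ell$ has an ample representative, so \eqref{RR} gives $q(h)\equiv-2\bmod\ell$ whenever $\lambda(h)\ne0$. Fix such an $h$. For $w\in\ker\lambda$, comparing $q(h+w)$ with $q(h)$ gives $q(w)\equiv-(h,w)$. Thus $q$ is additive modulo $\ell$ on $\ker\lambda$, and the intersection form modulo $\ell$ vanishes on a hyperplane. Its rank is therefore at most $2$.

If $\rho$ is the Picard number, it follows that $D_X$ needs at least $\rho-2$ generators. But $D_X$ is a quotient of $T(X)^\vee$, which has rank $22-\rho$. Hence $\rho\le12$ and $[E:\Q]\ge10$.
\end{proof}

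\section{Canonical models that are not strongly split}

We prove Theorem \ref{counter} by constructing canonical models with a genus one fibration over a conic without points.

\subsection{An elliptic surface}
Let $\zeta$ be a primitive twelfth root of unity and let $F_3$ be the cubic field of conductor $31$. Put $E=F_3(\zeta)$, with maximal real subfield $F=F_3(\sqrt3)$. Since $2$ has order $5$ modulo $31$, it splits in $F_3$ as $\fl_1\fl_2\fl_3$. We use the same letters for the extended ideals. Each $\fl_i$ is a square in $F$, and
\begin{equation}\label{localring}
\Oo_E/\fl_i=\Z[\zeta]/(2)\cong\F_2[t]/(t^2+t+1)^2,\qquad\zeta\mapsto t.
\end{equation}

\begin{lemma}
There is a K3 surface $X_0$ with CM by $\Oo_E$, discriminant ideal $\fl_2\fl_3$, and $\NS(X_0)\cong U\oplus E_8(-2)$. It has $\mu_{X_0}=\{\pm1\}$.
\end{lemma}

\begin{proof}
The extension $E/F$ is unramified at finite primes, because $\Q(\zeta)/\Q(\sqrt3)$ is. Its quadratic character $\varepsilon$ on ideals satisfies $\varepsilon((\beta))=\operatorname{sign}\Nm_{F/\Q}(\beta)$. The kernel of $\varepsilon$ is generated by norms from $E$ and by totally positive principal ideals. The different $\mathfrak d_F$ is $(2\sqrt3)$ times a square, so $\varepsilon(\fl_2\fl_3\mathfrak d_F^{-1})=-1$. An element of $F$ that is negative at exactly five real places also has character $-1$. Hence we can write
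\[
\fl_2\fl_3\,\mathfrak d_F^{-1}=(\theta)\Nm_{E/F}(I),
\]
where $I$ is a fractional ideal of $E$ and $\theta\in F$ is positive only at the given real place.

Let $T_0$ be $I$ with the form $\operatorname{tr}_{E/\Q}(\theta x\bar y)$. It is even, has signature $(2,10)$, and satisfies $T_0=\fl_2\fl_3T_0^\vee$. Its discriminant group is $(\Z/2)^8$. For $x\in T_0^\vee$ we have $2\theta x\bar x\in\fl_1\mathfrak d_F^{-1}$, so $(x,x)\in\Z$. By the classification of $2$-elementary lattices \cite[Theorem 3.6.2]{Nik1}, $T_0\cong U^2\oplus E_8(-2)$. This lattice embeds primitively in the K3 lattice with complement $U\oplus E_8(-2)$. Take as period the eigenline of $E\subset\C$. No non-zero vector of $T_0$ is orthogonal to it, so the surjectivity of the period map gives $X_0$.

Clearly $-1\in\mu_{X_0}$. If $u\in\mu_{X_0}$, then $2^8$ divides $\Nm_{E/\Q}(1-u)$. For a root of unity $u\ne\pm1$ this norm has $2$-adic valuation at most $6$.
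\end{proof}

Let $\iota$ be the non-trivial element of $\mu_{X_0}$. By \cite[Theorem 4.2.2]{Nik2}, its fixed locus is the disjoint union of two elliptic curves $C_1,C_2$. The summand $U$ gives an elliptic fibration on $X_0$ with a section. As $E_8(-2)$ has no roots, all fibres are irreducible and there are infinitely many sections. The involution $\iota$ preserves each section and cannot fix them all pointwise. So it acts non-trivially on the base, and $C_1,C_2$ are the fibres over its two fixed points.

By Theorem \ref{descent} there is a split model $Y_0$ over $K_0=K_{X_0}$. The involution and the fibration descend to it. The base is a conic with an involution, which we write as
\begin{equation}\label{conic}
B_0\colon x^2-by^2=cz^2,\qquad\iota\colon z\mapsto-z,
\end{equation}
with $b,c\in K_0^\times$. An element of $G_{K_0}$ exchanges $C_1$ and $C_2$ exactly when it moves $\sqrt b$.

\begin{lemma}\label{swap}
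If $\tau\in G_{K_0}$ and $\rho_{Y_0}(\tau)\equiv\zeta\bmod\fl_1$, then $\tau$ moves $\sqrt b$.
\end{lemma}

\begin{proof}
Let $\pi\colon X_0\to S=X_0/\iota$ be the quotient, a smooth rational surface. Let $C\cong C_1\sqcup C_2$ be the branch curve, $j\colon V\to S$ its complement, and $\epsilon$ the sign local system on $V$ with coefficients in $\Z_2$. We have an exact sequence and its dual triangle
\[
0\to\Z_2\to\pi_*\Z_2\to j_!\epsilon\to0,\qquad Rj_*\epsilon\to\pi_*\Z_2\to\Z_2.
\]
The surfaces $S$ and $X_0$ have no odd cohomology, and $\pi^*$ is injective. So the sequence shows that $\mathrm H^2(X_0,\Z_2)\to\mathrm H^2_c(V,\epsilon)$ is surjective and that $\mathrm H^3_c(V,\epsilon)=0$. The triangle identifies $\mathrm H^2(V,\epsilon)$ with $\ker\pi_*=T_0\otimes\Z_2$. The composite $\mathrm H^2(X_0,\Z_2)\to T_0\otimes\Z_2$ is $1-\iota$, whose image is $2T_0^\vee\otimes\Z_2$.

The local monodromy of $\epsilon$ around $C$ is $-1$, so the cone of $j_!\epsilon\to Rj_*\epsilon$ is $\F_2[-1]$ supported on $C$. We obtain
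\[
T_0/\fl_1T_0=T_0/2T_0^\vee\cong\mathrm H^1(C_1,\F_2)\oplus\mathrm H^1(C_2,\F_2).
\]
This isomorphism is Galois equivariant, since the sheaves are defined over $K_0$ and Tate twists are trivial modulo $2$. By \eqref{localring}, the left-hand side is an indecomposable $\F_2[\tau]$-module. Hence $\tau$ cannot preserve both $C_1$ and $C_2$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
By Chebotarev's theorem, infinitely many primes $p$ split completely in $E$ and lie below a principal prime $\fp=(\varpi)$ with
\[
\varpi\equiv1+\zeta\bmod\fl_1,\qquad\varpi\equiv1\bmod\fl_2\fl_3.
\]
Discarding finitely many, we assume that $p$ is odd, and that at all places above $p$ the surface $Y_0$ has good reduction and $b,c$ are units.

Fix $k\ge1$. The quotient $T_0/\fp^kT_0$ is cyclic, so $\fp^kT_0$ is the kernel of an element of $\Hom(T_0,\Q/\Z)=\Br(X_0)$. The corresponding Tate--Shafarevich twist is a K3 surface $X$ with $T(X)\cong\fp^kT_0$, and it has a genus one fibration with Jacobian $X_0$ (see \cite{Cal} and \cite[Chapters 11 and 16]{Huy}). It has CM by $\Oo_E$ and discriminant ideal $\fl_2\fl_3(\fp\bar\fp)^k$. Thus $D_X$ has exponent $2p^k$. By \eqref{principal}, $\mu_X=1$ and $K=K_X$ contains $K_0$. Let $Y$ be the unique split model of $X$ over $K$. The fibration descends to a morphism $Y\to B$ onto a conic.

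\emph{Step 1: the conic.} Let $J\to B$ be the minimal regular model of the Jacobian of the generic fibre. It is a model of $X_0$ with its fibration. Since $Y$ is split, $G_K$ acts trivially on the geometric Mordell--Weil group of $J$ tensored with $\Q$. The fibres of $X_0$ are irreducible, so $J$ is split.

A multisection of $Y\to B$ gives a dominant rational map $Y\dashrightarrow J$ over $K$. It induces a Galois equivariant isomorphism of rational transcendental cohomology, which is $E$-linear because $E$ acts through $2$-forms on both sides. Hence $\rho_J=\rho_Y$.

The sections that define $J$ and $Y_{0,K}$ differ by a character $\chi_a\colon G_K\to\mu_{X_0}=\{\pm1\}$, corresponding to $K(\sqrt a)$ for some $a\in K^\times$. Therefore $\rho_Y=\chi_a\rho_{Y_0}$, and \eqref{conic} gives
\[
B\colon x^2-by^2=ac\,z^2.
\]

\emph{Step 2: local Galois elements.} Fix a place of $\overline\Q$ above $\fp$, and let $v$ be its restriction to $K$. Let $u\in U_E(\Q)$ be a unit away from $\fp\bar\fp$, with $u\equiv1\bmod\fl_2\fl_3$. Let $s$ be the id\`ele equal to $u^{-1}$ at $\fp$ and to $1$ elsewhere. Then $u\,s/\bar s$ equals $1$ at $\fp$ and $\bar\fp$, and equals $u$ elsewhere. By \eqref{principal} it lies in $\cK_X$.

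So $\art(s)$ fixes $K$, and lifts to an element $\tau_u\in G_{K_v}$. We can take $\tau_u$ in the inertia group if $u$ is a unit at $\fp$. By \eqref{rho}, the $2$-adic component of $\rho_Y(\tau_u)$ is $u$.

\emph{Step 3: the obstruction.} Take $u=-1$. Since $Y_0$ has good reduction at $v$, we get $\chi_a(\tau_{-1})=-1$. Thus $K(\sqrt a)$ is ramified at $v$, and $v(a)$ is odd.

Take $u=\varpi/\bar\varpi$. Then $\rho_{Y_0}(\tau_u)\equiv\pm u\equiv\zeta\bmod\fl_1$. By Lemma \ref{swap}, the unit $b$ is not a square in $K_v$.

Norms from the unramified quadratic extension $K_v(\sqrt b)$ have even valuation, whereas $v(ac)$ is odd. Hence $B(K_v)=\emptyset$, and so $Y(K_v)=\emptyset$. If the class of a fibre came from a line bundle on $Y$, its two sections would identify $B$ with $\mathbb P^1_K$. So $Y$ is not strongly split. It is the only split model over $K$, and the theorem follows. \qed

\begin{rmk}
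Replacing $K_X$ by a larger field does not restore a minimality statement for these surfaces. By Hilbert's irreducibility theorem, $Y$ has points over two linearly disjoint extensions of $K$, and it is strongly split over both. Hence there is no smallest extension of $E$ over which $X$ has a strongly split model.
\end{rmk}

\begin{thebibliography}{AGHM}

\bibitem[AGHM]{AGHM} F. Andreatta, E. Goren, B. Howard and K. Madapusi Pera, \emph{Faltings heights of abelian varieties with complex multiplication}, Ann. of Math. 187 (2018).

\bibitem[Cal]{Cal} A. C\u ald\u araru, \emph{Nonfine moduli spaces of sheaves on K3 surfaces}, Int. Math. Res. Not. (2002).

\bibitem[Ces]{Ces} K. \v Cesnavi\v cius, \emph{Purity for the Brauer group}, Duke Math. J. 168 (2019).

\bibitem[CS]{CS} K. \v Cesnavi\v cius and P. Scholze, \emph{Purity for flat cohomology}, Ann. of Math. 199 (2024).

\bibitem[Del]{Del} P. Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, Lecture Notes in Math. 868, 1981.

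\bibitem[HM]{HM} B. Howard and K. Madapusi, \emph{Kudla's modularity conjecture on integral models of orthogonal Shimura varieties}, arXiv:2211.05108.

\bibitem[HS]{HS} K. Hulek and M. Sch\"utt, \emph{Arithmetic of singular Enriques surfaces}, Algebra Number Theory 6 (2012).

\bibitem[Huy]{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[IIK]{IIK} K. Ito, T. Ito and T. Koshikawa, \emph{CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture}, Forum Math. Sigma 9 (2021).

\bibitem[Keu]{Keu} J. Keum, \emph{Orders of automorphisms of K3 surfaces}, Adv. Math. 303 (2016).

\bibitem[KMP]{KMP} W. Kim and K. Madapusi Pera, \emph{2-adic integral canonical models}, Forum Math. Sigma 4 (2016).

\bibitem[LM]{LM} C. Liedtke and Y. Matsumoto, \emph{Good reduction of K3 surfaces}, Compos. Math. 154 (2018).

\bibitem[Ma]{Ma} Q. Ma, \emph{Period and index of the generic polarized K3 surfaces}, arXiv:2612.10570.

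\bibitem[Mad]{Mad} K. Madapusi, \emph{Connected components of special cycles on Shimura varieties}, arXiv:2505.02084.

\bibitem[MP15]{MP15} K. Madapusi Pera, \emph{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. 201 (2015).

\bibitem[MP16]{MP16} K. Madapusi Pera, \emph{Integral canonical models for Spin Shimura varieties}, Compos. Math. 152 (2016).

\bibitem[MM]{MM} T. Matsusaka and D. Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964).

\bibitem[Nik1]{Nik1} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem[Nik2]{Nik2} V. Nikulin, \emph{Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections}, J. Soviet Math. 22 (1983).

\bibitem[Oor]{Oor} F. Oort, \emph{Subvarieties of moduli spaces}, Invent. Math. 24 (1974).

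\bibitem[PS]{PS} I. Piatetski-Shapiro and I. Shafarevich, \emph{The arithmetic of surfaces of type K3}, Trudy Mat. Inst. Steklov. 132 (1973).

\bibitem[Riz]{Riz} J. Rizov, \emph{Complex multiplication for K3 surfaces}, arXiv:math/0508018.

\bibitem[Sch]{Sch} M. Sch\"utt, \emph{Fields of definition of singular K3 surfaces}, Commun. Number Theory Phys. 1 (2007).

\bibitem[Shi]{Shi} G. Shimura, \emph{Abelian varieties with complex multiplication and modular functions}, Princeton University Press, 1998.

\bibitem[Tae]{Tae} L. Taelman, \emph{Complex multiplication and Shimura stacks}, arXiv:1707.01236.

\bibitem[Ter]{Ter} U. Terstiege, \emph{On the regularity of special difference divisors}, arXiv:1209.1286.

\bibitem[Val]{Val} D. Valloni, \emph{Fields of definition of K3 surfaces with complex multiplication}, arXiv:1907.01336.

\bibitem[Zhu]{Zhu} B. Zhu, \emph{The regularity of difference divisors}, arXiv:2307.05239.

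\end{thebibliography}
\end{document}
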